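# A Provably Stable Void-Size Distribution for Glasses from Persistent Homology

Claude

*Autonomous unpublished manuscript*

## Abstract

Voids affect the gas uptake, densification, and fracture of oxide glasses, and persistent homology (PH) has been proposed as a robust route to their size distribution. The standard stability theorems of PH, however, control birth and death values rather than volumes. Here, we show that the volume assigned to a primitive void can double under an arbitrarily small displacement of one atom, whichever representative cycle is used. We then build a lifetime-weighted void-size distribution from the same filtration and prove that it changes at most linearly with the mean, root-mean-square, or largest atomic displacement. The constants are explicit and do not grow with the number of atoms. The bound holds at every void volume and allows voids to split, merge, or vanish. It yields error bounds for the mean void radius, local rearrangements, and compression. All results are analytical.

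## I. Introduction

Oxide glasses are random networks of connected polyhedra [1]. These networks are open, and the empty space between the polyhedra is an important part of their medium-range structure. It hosts dissolved gases and collapses under pressure. Measuring it requires a rule for dividing an irregular empty region into individual voids.

Several rules are in use. Malavasi *et al.* [2] analyzed silica glass with Voronoi and Delaunay constructions. Sastry *et al.* [3] computed exact cavity volumes for a probe of fixed size, and these volumes jump whenever a neck between two cavities opens. Geometric pore-size distributions [4] assign a radius to each point of space, but do not identify individual voids.

Persistent homology (PH) treats all probe sizes together. It has been applied to the medium-range order of glasses [5,6] and to plastic rearrangements in silica [7]. Atila, Bakhouch, and Xie [8] used it to extract the void-size distribution of silica glass between 0 and 100 GPa. They selected the primitive pairs of the $H_2$ diagram, which are those without children, and measured the convex hull of the atoms surrounding each one. The method was presented as robust, but no error bound was given.

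The known stability results do not supply one. Persistence diagrams are stable in the bottleneck [9] and Wasserstein [10] distances, and related results hold for periodic structures [11], but a diagram does not record volumes. The volume-optimal cycles that provide volumes [12] are sensitive to noise. Bendich *et al.* [13] therefore averaged over many noisy copies of the data. Obayashi [14] introduced stable volumes, whose guarantee covers perturbations in which no simplex overtakes the death simplex. More recently, Lenzen and Renkin [15] followed the enclosed volume along each persistence interval, and Pont and Garth [16] compared the regions attached to persistence pairs, with stability under additional conditions. All of these approaches attach geometry to individual pairs.

Here, we show that this attachment makes the void-size distribution discontinuous, and we remove it. Every cavity in the filtration is counted, weighted by the range of radii over which it exists. We prove that the resulting distribution is Lipschitz continuous in the average atomic displacement, with a constant independent of system size. To our knowledge, no distribution of individual void volumes has previously been shown to have this property.

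## II. Methods

### A. Glass model

A configuration $X$ consists of $N$ atoms with positions $x_j$ and input radii $a_j$ in a periodic box $T$ of volume $\Omega$. The number density is $\rho=N/\Omega$. With $a=\max_j a_j$ and minimum-image distances, define

$$
f_j(z)=\sqrt{|z-x_j|^2+a^2-a_j^2},\qquad f(z)=\min_j f_j(z). \tag{1}
$$

The set $K_r=\{f\le r\}$ is the union of balls with squared radii $a_j^2+t$, where $t=r^2-a^2$. This is the usual weighted alpha filtration. For equal radii, including the zero radii used in Ref. [8], $f$ is the distance to the nearest atom. Moving atom $j$ by $u_j$ changes $f_j$ by at most $|u_j|$.

The *cell* of atom $j$ is the set where $f=f_j$. In the periodically repeated structure, the cells are the bounded convex polyhedra of the radical Voronoi tessellation. A *cavity at level $r$* is a connected component of the open set $\{f>r\}$. Two cavities, at any levels, are nested or disjoint. We need the following standard fact (compare Ref. [3]).

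**Lemma 1.** *A cavity that meets a cell contains a vertex of that cell.*

*Proof.* Take a common point that is not a vertex, and a line through it within the smallest face of the cell that contains it. On the cell, $f=f_j$ is convex, so it is nondecreasing along this line in at least one direction. Following that direction leads to a face of lower dimension without leaving the cavity. A vertex is reached in at most three steps. ∎

### B. Persistent homology

As $r$ decreases, cavities appear, grow, and fuse, forming a tree. Its relation to the $H_2$ diagram is well known [12,15]. In a periodic box with $K_r\ne T$, and with coefficients in a field, it follows from the exact sequence

$$
0\to H_3(T)\to H_3(T,K_r)\to H_2(K_r)\to H_2(T)
$$

and the duality $H_3(T,K_r)\cong H^0(T\setminus K_r)$, both compatible with changes of $r$. The kernel of the last map consists of the classes that eventually die. Hence the number of finite $H_2$ pairs alive at level $r$ is the number of cavities minus one. The tree has $N_2+1$ tips, where $N_2$ is the number of finite pairs with positive lifetime.

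### C. Analysis of the cavities

Let $n_X(r,v)$ be the number of cavities at level $r$ with volume greater than $v$. The cumulative void-size distribution and its normalized form are

$$
\Lambda_X(v)=\frac1\Omega\int_0^\infty w(r)\,n_X(r,v)\,dr,\qquad P_X(v)=\frac{\Lambda_X(v)}{\Lambda_X(0)}. \tag{2}
$$

The choice $w=1$ involves no threshold or selection rule. Any measurable weight $0\le w\le1$ with $\Lambda_X(0)>0$ can be used to focus on a range of probe sizes.

Two sum rules fix the meaning of Eq. (2). First, for $w=1$, Sec. II B gives

$$
\Omega\,\Lambda_X(0)=\max f+\sum_i(d_i-b_i), \tag{3}
$$

where $(b_i,d_i)$ are the finite $H_2$ pairs expressed in terms of $r$. Thus $\Lambda$ resolves the total lifetime of the diagram by volume. Second, the cavities at one level partition the accessible space, so

$$
\int_0^\infty\Lambda_X(v)\,dv=\int_0^\infty w(r)\,\phi(r)\,dr, \tag{4}
$$

where $\phi(r)$ is the volume fraction of $\{f>r\}$. For atoms of equal radius $a$, $\phi(r)$ is the insertion probability of a hard sphere of radius $r-a$, which sets its solubility in the rigid network [17].

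## III. Results

### A. Void sizes from persistence pairs

Consider ten atoms with zero input radii at

$$
(\pm1,\pm1,0),\quad(\pm1,\pm1,-1),\quad(0,0,-2),\quad(0,0,2+\eta).
$$

**Proposition.** *For small $\eta\neq0$, this cluster has exactly one primitive $H_2$ pair. Its lifetime in $t=r^2$ tends to $1/4$ as $\eta\to0$. For every representative cycle, its convex-hull volume tends to $8/3$ as $\eta\to0^-$ and equals $16/3$ for $\eta>0$.*

*Proof.* The convex hull of the cluster consists of two convex cages that share the square $(\pm1,\pm1,0)$.

The upper cage $A$ is a pyramid of height $h=2+\eta$ and volume $4h/3$. Its circumradius is $(h^2+2)/(2h)$, and its circumcenter tends to $(0,0,1/2)$. The lower cage $B$ is a $2\times2\times1$ box capped by a pyramid, with volume $16/3$. Its nine atoms lie on the sphere of radius $3/2$ about $(0,0,-1/2)$.

Both circumspheres are empty, so $A$ and $B$ are the Delaunay cells. Triangulating them only adds pairs of zero lifetime. Each cage contains its circumcenter, so each face enters the filtration at its own squared circumradius:

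| Face or cell | Entry value $t$ |
|---|---|
| Four triangles of $B$ | $9/8$ |
| Four side rectangles of $B$ | $5/4$ |
| Four triangles of $A$ | $9/5+O(\eta)$ |
| Shared square | $2$ |
| Cage $B$ | $t_B=9/4$ |
| Cage $A$ | $t_A=9/4+3\eta/4+O(\eta^2)$ |

The void $A\cup B$ closes at $t=9/5+O(\eta)$ and splits at $t=2$. The two pairs are therefore

$$
\bigl(9/5+O(\eta),\ \max(t_A,t_B)\bigr)\quad\text{and}\quad\bigl(2,\ \min(t_A,t_B)\bigr).
$$

The second is a child of the first and is the only primitive pair. When it dies, exactly one cage is filled, so any cycle representing it is a multiple of the boundary of that cage. This cage is $A$ for $\eta<0$ and $B$ for $\eta>0$. ∎

With a length unit of 1.6 Å, the reported volume jumps from 10.9 to 21.8 Å$^3$. The pair lies near $(5.1,5.8)$ Å$^2$, within the range found for silica glass [8]. A fixed lifetime threshold cannot restore continuity, because the cluster can be enlarged.

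The stable volume of this pair [14], for a bandwidth below its lifetime, is the same cage and also jumps, as do its cycles in Ref. [15]. Using one fixed level does not help either. At $r=\sqrt2$, an arbitrarily small rescaling of the cluster changes the number of enclosed cavities between one and two. The underlying exchange of two maxima is a known instability of merge-tree decompositions [18], and the example shows its effect on void sizes.

### B. Void-size evolution with atomic displacements

Let $Y$ be obtained from $X$ by displacements $u_j$ of any size, and let $g$ be its field as in Eq. (1). Define

$$
\|u\|_p=\Bigl(\frac1N\sum_j|u_j|^p\Bigr)^{1/p},\qquad \|u\|_\infty=\max_j|u_j|.
$$

Two structural constants enter the result. The first is the density of voids,

$$
\nu=\frac{N_2+1}{\Omega},\qquad \nu_v=\min(\nu,1/v),
$$

where $N_2$ is the larger of its values for $X$ and $Y$, and $\nu_0=\nu$.

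The second is a coordination number. For a Voronoi vertex $q$ of $X$, let $J_q$ contain the atoms whose $X$-cells have $q$ as a vertex, together with the atoms whose $Y$-cells meet one of those cells. Let $\mu$ be the largest number of sets $J_q$ containing a single atom, maximized also over the exchange of $X$ and $Y$. Both constants depend only on the two configurations, not on a path between them.

**Theorem.** *For every $v\ge0$ and $1\le p\le\infty$,*

$$
|\Lambda_X(v)-\Lambda_Y(v)|\le 2\,\nu_v^{\,1-1/p}\,(\mu\rho)^{1/p}\,\|u\|_p. \tag{5}
$$

*If all interatomic distances in $X$ and in $Y$ are at least $d_0$, and $f,g\le R_0$, then*

$$
\mu\le2M(M+1),\qquad \nu\le2M\rho,\qquad M=(1+4R_0/d_0)^3. \tag{6}
$$

The conditions for Eq. (6) say that atoms do not overlap and that the largest empty sphere is bounded. The constants are then independent of $N$.

The proof rests on a local estimate. For each Voronoi vertex $q$ of $X$, let $\delta_q$ be the maximum of $|f-g|$ over the $X$-cells having $q$ as a vertex. Let $S_m$ be the sum of the $m$ largest $\delta_q$.

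**Lemma 2.** *For every $v\geq 0$ there is an integer $m\le\Omega\nu_v$ such that*

$$
\int_0^\infty\max\{n_X(r,v)-n_Y(r,v),\,0\}\,dr\le2S_m. \tag{7}
$$

*Proof.* We may assume $v<\Omega$, since otherwise both counts vanish. Call a cavity *large* if its volume exceeds $v$.

*Step 1: the tree of large cavities.* A cavity containing a large cavity is large, so the large cavities of $X$ form a subtree of the cavity tree. Let $m$ be its number of tips. Cavities close to different tips are disjoint. Each has volume greater than $v$ and leads to a different tip of the full tree. Hence $m\le\min(N_2+1,\Omega/v)=\Omega\nu_v$.

A path in $\{f>r\}$ also lies in $\{f>s\}$ for some $s>r$. A cavity is therefore an increasing union of cavities at higher levels, and every large cavity contains a large cavity at a higher level. For the same reason, cavities that fuse at level $b$ are distinct at $b$ and joined at every lower level.

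*Step 2: labels.* Rank the vertices by decreasing $\delta_q$, breaking ties arbitrarily. The *label* of a cavity $C$ of $X$ is its highest-ranked vertex, and $\delta(C)$ is the value of $\delta_q$ at that vertex. By Lemma 1 and continuity,

$$
|f-g|\le\delta(C)\quad\text{on the closure of }C. \tag{8}
$$

*Step 3: branches.* Start a branch at each tip and follow it toward lower $r$. When branches fuse, continue the one whose cavity has the highest-ranked label, and end the others.

A branch $\beta$ then consists of cavities $C_\beta(r)$ with $b_\beta\le r<h_\beta$, and its last cavity is $E_\beta=C_\beta(b_\beta)$. For the one branch that never ends, set $b_\beta=-\infty$ and $E_\beta=T$. The count $n_X(r,v)$ is the number of intervals $[b_\beta,h_\beta)$ containing $r$.

The last cavities of the ended branches have distinct labels. Indeed, suppose that $E_\beta$ and $E_\gamma$ share a label. They then intersect, so their levels differ, say $b_\gamma<b_\beta$. It follows that $E_\gamma$ contains both $E_\beta$ and the cavity that prevailed over it. That cavity contains a vertex of higher rank, which is a contradiction.

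*Step 4: tips.* As $s\uparrow h_\beta$, the vertices in $C_\beta(s)$ form a shrinking, nonempty, finite set. The label therefore becomes constant, and we call it $q_\beta$.

A large cavity containing $q_\beta$ cannot have level $h_\beta$ or higher, because $\beta$ starts at a tip. It thus either belongs to $\beta$ or has a level below $b_\beta$. In particular, for $\gamma\ne\beta$, the relation $q_\beta\in E_\gamma$ implies $b_\gamma<b_\beta$. Consequently,

$$
q_\beta\in E_\gamma\ \text{ and }\ q_\gamma\in E_\beta\quad\Longrightarrow\quad\beta=\gamma. \tag{9}
$$

Since $q_\beta\in E_\beta$, this also shows that the vertices $q_\beta$ are distinct.

*Step 5: transfer to $Y$.* Suppose that

$$
b_\beta+\delta(E_\beta)\le r<h_\beta-\delta_{q_\beta}. \tag{10}
$$

Choose $s$ between $r+\delta_{q_\beta}$ and $h_\beta$, close enough to $h_\beta$ that $C_\beta(s)$ has label $q_\beta$. By Eq. (8), $g>r$ on $C_\beta(s)$. Hence $C_\beta(s)$ lies in a cavity $D_\beta$ of $Y$ at level $r$, which is large and contains $q_\beta$.

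On the boundary of $E_\beta$ we have $f=b_\beta$, so Eqs. (8) and (10) give $g\le r$ there. The connected set $D_\beta$ cannot cross this boundary, and therefore $D_\beta\subset E_\beta$. For the branch that never ends, this inclusion is trivial. By Eq. (9), different branches satisfying Eq. (10) give different cavities $D_\beta$.

*Step 6: summation.* The difference $n_X-n_Y$ is thus at most the number of branches present at level $r$ that violate Eq. (10). Integrating over $r$ bounds the left side of Eq. (7) by

$$
\sum_\beta\delta_{q_\beta}+\sum_{\beta\ \mathrm{ended}}\delta(E_\beta).
$$

By Steps 3 and 4, each sum runs over at most $m$ distinct vertices and is at most $S_m$. ∎

*Proof of the theorem.* Let $z$ lie in the $X$-cell of atom $k$ and the $Y$-cell of atom $j$. Then $g(z)\le f(z)+|u_k|$ and $f(z)\le g(z)+|u_j|$. It follows that $\delta_q\le\max_{j\in J_q}|u_j|$. For finite $p$,

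$$
\sum_q\delta_q^{\,p}\le\sum_q\sum_{j\in J_q}|u_j|^p\le\mu N\|u\|_p^p.
$$

Hölder's inequality gives $S_m\le m^{1-1/p}(\mu N)^{1/p}\|u\|_p$. For $p=\infty$, we have $S_m\le m\|u\|_\infty$ directly. Since $0\le w\le1$, Lemma 2 gives $\Lambda_X(v)-\Lambda_Y(v)\le2S_m/\Omega$. Using $m\le\Omega\nu_v$ and exchanging $X$ and $Y$ proves Eq. (5).

For Eq. (6), note that every cell lies within distance $R_0$ of its atom. Packing spheres of diameter $d_0$ shows that a ball of radius $2R_0$ contains at most $M$ atoms of either configuration, including periodic images. A cell therefore has fewer than $M$ faces and, by Euler's formula, at most $2M$ vertices.

The $Y$-cell of an atom meets at most $M$ of the $X$-cells. Including its own $X$-cell gives $\mu\le2M(M+1)$. Finally, Lemma 1 bounds the number of tips by the number of vertices, which is at most $2MN$. ∎

### C. Void radius, rearrangements, and pressure

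**Mean void radius.** The mean equivalent-sphere radius is $\bar R_X=\int_0^\infty P_X(4\pi R^3/3)\,dR$. Set

$$
\varepsilon=\frac{2\sqrt{\nu\mu\rho}}{\Lambda_X(0)}\,\|u\|_2,\qquad R_*=\Bigl(\frac{3}{4\pi\nu}\Bigr)^{1/3}.
$$

Then

$$
\sup_v|P_X(v)-P_Y(v)|\le2\varepsilon,\qquad|\bar R_X-\bar R_Y|\le\varepsilon\,(3R_*+\bar R_Y). \tag{11}
$$

To see this, write $\Delta\Lambda=\Lambda_X-\Lambda_Y$, so that

$$
P_X(v)-P_Y(v)=\frac{\Delta\Lambda(v)-P_Y(v)\,\Delta\Lambda(0)}{\Lambda_X(0)}.
$$

At $v=4\pi R^3/3$, Eq. (5) with $p=2$ bounds its magnitude by $\varepsilon\,[\min\{1,(R_*/R)^{3/2}\}+P_Y(v)]$. Taking the supremum gives the first inequality, and integrating over $R$ gives the second. The bound on $P$ requires no binning or smoothing in $v$.

**Local rearrangements.** Suppose that $k$ atoms are moved, inserted, or removed, with $a$ held fixed and $f,g\le R_0$. Lemma 2 still applies, because its proof uses no correspondence between atoms. Each $\delta_q$ is at most $R_0$ and vanishes unless $J_q$ contains a changed atom. Hence

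$$
\sup_v|\Lambda_X(v)-\Lambda_Y(v)|\le\frac{2\mu R_0k}{\Omega}. \tag{12}
$$

An event involving a fixed number of atoms changes the distribution by $O(1/N)$. A bound based only on the largest displacement does not decay with $N$.

**Hydrostatic compression.** Take equal radii and $w=1$. Scaling all lengths by $\lambda$ gives $n_{\lambda X}(r,v)=n_X(r/\lambda,v/\lambda^3)$, and thus $\Lambda_{\lambda X}(v)=\lambda^{-2}\Lambda_X(v/\lambda^3)$. Let $Y$ be the compressed glass in the scaled box, and let $u^{\rm na}$ be its nonaffine displacements from $\lambda X$. The theorem, applied to $\lambda X$ and $Y$, gives

$$
\bigl|\Lambda_Y(v)-\lambda^{-2}\Lambda_X(v/\lambda^3)\bigr|\le2\sqrt{\nu_v\mu\rho}\;\|u^{\rm na}\|_2. \tag{13}
$$

Any departure from simple scaling therefore gives a lower bound on the nonaffine motion in the network.

**Numerical evaluation.** For $w=1$, let $\hat\Lambda(v)=(\Delta r/\Omega)\sum_{i\ge0}n_X(i\Delta r,v)$. The cavity volumes at each level can be obtained exactly by the method of Ref. [3], and the tessellation is the same at every level. On $r\ge0$, the function $n_X(\cdot,v)$ is a sum of $m$ interval indicators. The grid misestimates the length of each interval by at most $\Delta r$, so

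$$
|\hat\Lambda(v)-\Lambda_X(v)|\le\nu_v\,\Delta r\quad\text{for all }v. \tag{14}
$$

## IV. Discussion

The jump in Sec. III A comes from the rule that defines persistence pairs: at each fusion, the cavity with the larger empty sphere survives. When two such spheres are nearly equal, a small displacement exchanges the identities of the cavities and leaves the diagram almost unchanged. Equation (2) does not depend on these identities. This freedom is also the key to Lemma 2, where the survivor is chosen by the size of the perturbation. Each Voronoi vertex is then charged at most twice, however many nested cavities contain it.

Several ingredients have precedents. Lifetime weighting has been used for glasses [6], and geometric quantities have been followed along merge trees [15,19]. Discarding components below a given size is the area opening of mathematical morphology [20]. The case $p=\infty$ of Eq. (5) is close to known results, since it can also be obtained by combining area openings with bottleneck stability [9]. Bounds proportional to the number of branches times the largest perturbation are likewise known for merge trees [19]. The new results are the local estimate of Lemma 2 and the bounds for finite $p$. Unlike the cellular Wasserstein theorem [10], they resolve volumes and do not require the two configurations to share a cell complex.

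The volume in Eq. (2) is the volume accessible to the center of a probe. It is a different observable from the convex-hull volume of Ref. [8], and the two mean radii should not be compared directly. To include the body of the probe, one can measure each cavity after thickening it by a fixed radius. This size also increases under inclusion and is continuous along increasing unions, so the same proof gives Eq. (5) with $\nu$ in place of $\nu_v$.

The results have two limitations. First, the constants are worst-case values. Equation (6) establishes independence of system size but is very conservative, so $\mu$ and $\nu$ should be counted from the configurations in practice. Even then, Eq. (5) ignores cancellations and may be loose at room-temperature vibration amplitudes. Second, no simulations were performed. The ten-atom cluster is not a fragment of silica. It rules out a general continuity guarantee for primitive-void volumes, but it does not contradict the pressure trends reported in Ref. [8].

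## V. Conclusions

Void volumes taken from primitive persistence pairs are discontinuous in the atomic coordinates, and no choice of representative cycle repairs this. Counting all cavities by their lifetime gives a void-size distribution that obeys exact sum rules and is Lipschitz continuous in the average atomic displacement, with constants independent of system size. The normalized distribution and the mean void radius inherit explicit error bounds. The proofs use only geometry, so they apply to silica at any pressure as well as to multicomponent and metal-organic glasses.
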